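# The modular isomorphism problem for groups of class at most $p$ with derived subgroup of exponent $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime $p$ and every finite $p$-group $G$, we prove that $\mathbb F_pG$ determines $G/\gamma_{p+1}(G)\gamma_2(G)^p$. Hence the modular isomorphism problem has a positive answer for all groups of class at most $p$ whose derived subgroup has exponent $p$. We also prove that $\mathbb F_pG/I^N$ determines the Jennings quotient $G/D_N(G)$ for all $G$ if and only if $N\le p+1$. For groups whose relations begin in degree at least $m$, the exact bound is $N\le m+p-1$.

## 1. Introduction

Throughout, $p$ is any prime, $k=\mathbb F_p$, and $G,H$ are finite $p$-groups. The modular isomorphism problem asks whether $kG\cong kH$ implies $G\cong H$. The answer is negative for $p=2$ [GMR], and the problem is open for odd $p$.

Let $I_G$ be the augmentation ideal of $kG$, and let $\gamma_i(G)$ be the lower central series. Put
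$$D_n(G)=\prod_{ip^j\ge n}\gamma_i(G)^{p^j},\qquad K_n(G)=\prod_{i\ge2,\ ip^j\ge n}\gamma_i(G)^{p^j}.$$
The first series is the Jennings series. The second omits the powers of $G$ itself. In particular,
$$K_{p+1}(G)=\gamma_{p+1}(G)\gamma_2(G)^p,\qquad D_{p+1}(G)=K_{p+1}(G)\,G^{p^2}.$$

### Previous results

To our knowledge, the strongest earlier results in this direction are the following; see also the survey [Mar].

- The algebra $kG$ determines $G/D_3(G)$ (Passi–Sehgal [PS]), and indeed $G/\gamma_3(G)\gamma_2(G)^p$ (Sandling [San]).
- For odd $p$, it determines $G/D_4(G)$ (Hertweck [Her]).
- Groups of class $3$ with derived subgroup of exponent $p$ are determined under extra hypotheses. It suffices that $G$ be two-generated [MM], or that $C_G(\gamma_2(G))$ be abelian and maximal [MS]. See also [BG].
- A group $F/R$ with $F$ free and $D_{m+1}(F)\le R\le D_m(F)$ is determined (Röhl [Röh]).
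- For odd $p$, Tuzzolo [T1] proves that $kG/I_G^p$ determines $G/D_p(G)$. His main theorem determines $G$ when $D_{p+1}(G)=1$, provided that either $D_p(G)=1$ or $G/D_p(G)$ has class at most $p-2$. All these groups have exponent at most $p^2$.

### New results

**Theorem A.** *If $kG\cong kH$, then*
$$G/\gamma_{p+1}(G)\gamma_2(G)^p\;\cong\;H/\gamma_{p+1}(H)\gamma_2(H)^p.$$
*In particular, suppose that $G$ has class at most $p$ and $\gamma_2(G)^p=1$. Then $G$ is determined by $kG$. Moreover, every automorphism of $kG$ is then the product of an automorphism of $G$ and an automorphism inducing the identity on $I_G/I_G^2$.*

This removes the proviso on $G/D_p(G)$ from Tuzzolo's theorem, which solves Problem 7.1 of [T1]. It also removes the bound on the exponent of $G$. Of the four possible types of counterexample listed in [T1], types (III) and (IV) can therefore be dropped: *every counterexample has class at least $p+1$ or a derived subgroup of exponent at least $p^2$.* For $p=2$ the first assertion is Sandling's theorem.

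Theorem A covers, for example:

- all groups of class $3$ with derived subgroup of exponent $p$, for $p$ odd;
- all groups of exponent $p$ and class at most $p$, and hence, by [MW], all metabelian groups of exponent $p$;
- all $p$-subgroups of $GL_{p+1}(\mathbb F_q)$, for $q$ a power of $p$.

We deduce it from a statement that also applies in arbitrarily large class. An isomorphism $kG\to kH$, or $kG/I_G^N\to kH/I_H^N$ with $N\ge2$, induces an isomorphism
$$G/\Phi(G)\cong I_G/I_G^2\longrightarrow I_H/I_H^2\cong H/\Phi(H).$$
We call this its *linear part*. The linear part of a group isomorphism is the map it induces on Frattini quotients.

**Theorem B.** *Let $G=F/R$, where $F$ is a free pro-$p$ group of finite rank and $R\le D_m(F)$, with $m\ge2$. Let $2\le N\le m+p-1$.*

1. *Every isomorphism $kG/I_G^N\to kH/I_H^N$ has the same linear part as some isomorphism $G/D_N(G)\to H/D_N(H)$.*
2. *Every isomorphism $kG\to kH$ has the same linear part as some isomorphism $G/K_N(G)\to H/K_N(H)$.*

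Every $G$ satisfies the hypothesis with $m=2$. Röhl's theorem allows the relations to occupy one Jennings layer, whereas part (1) allows $p-1$ consecutive layers. This number is optimal for every $p$ and every $m$.

**Theorem C.** *Let $m\ge2$ and $N=m+p$. There are a free pro-$p$ group $F$ of finite rank and normal subgroups $R_0,R_1$ between $D_N(F)$ and $D_m(F)$ such that the groups $G_i=F/R_i$ satisfy*
$$kG_0/I_{G_0}^N\cong kG_1/I_{G_1}^N,\qquad G_0\not\cong G_1 .$$

Theorem B(1) with $m=2$ and Theorem C together give the following.

**Corollary D.** *The algebra $kG/I_G^N$ determines $G/D_N(G)$ for all finite $p$-groups $G$ if and only if $N\le p+1$.*

For small primes, individual failures of truncated algebras to separate groups had been found by computer [MM]. Theorem C concerns truncated algebras only: we do not claim that $kG_0\cong kG_1$.

### Method

We lift an isomorphism to the completed algebra of a free group, following Röhl [Röh]. We then study its action on relations, as Hertweck and Soriano do [HS]. Logarithms of automorphisms and the symmetrization decomposition were used for this problem by Tuzzolo [T1, T2]. The idea of removing the Lie part of an automorphism and showing that the rest acts trivially is modelled on the characteristic-zero argument of Campos, Petersen, Robert-Nicoud and Wierstra [CPRW].

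Two steps take us beyond [T1]. First, we apply the Lazard correspondence only to $D_m(F)/D_N(F)$, and never to $G$ or a central extension of it. Second, we control the relations both modulo $D_N(F)$ and modulo $\gamma_2(F)$, precisely enough to combine the two conclusions. The commutative calculation in this second step is related to Sandling's use of units of abelian group algebras [San].

## 2. The free algebra

Subgroups and ideals are understood to be closed, and maps to be continuous. Let $F$ be the free pro-$p$ group on $x_1,\dots,x_d$. Write $F'=\gamma_2(F)$, $D_n=D_n(F)$ and $A=k[[F]]$, and let $I$ be the augmentation ideal of $A$.

Let $e(t)=\sum_{j<p}t^j/j!$, and let $\lambda$ be its compositional inverse. Then $e:I\to1+I$ and $\lambda:1+I\to I$ are inverse bijections, and $\lambda(g)$ is $g-1$ times a unit in $1+I$.

Put $X_i=\lambda(x_i)$, so that $A=k\langle\langle X_1,\dots,X_d\rangle\rangle$. Let $T=\bigoplus T_n$ be the subalgebra of polynomials. Let $L=\bigoplus L_n\subseteq T$ be the restricted Lie algebra generated by the $X_i$; its restricted enveloping algebra is $T$. An automorphism of $A$ is *unipotent* if it is the identity on $I/I^2$.

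We use three standard results.

- **Jennings–Lazard–Quillen** ([DDMS, Chapters 11–12], [Qui]). We have $D_n=F\cap(1+I^n)$. Taking the degree-$n$ term of $g-1$ gives an isomorphism $D_n/D_{n+1}\to L_n$. Under these isomorphisms, group commutators correspond to Lie brackets.
- **Restricted Poincaré–Birkhoff–Witt** ([Jac, V.7]). Filter $T$ by the number of factors from $L$. For $j<p$, the $j$-th graded piece is the symmetric power $S^jL$.
- **Lazard correspondence** ([Khu, Chapter 10]). If $J$ is a finite associative $k$-algebra with $J^p=0$, then $\log$ maps subgroups of $1+J$ onto Lie subalgebras of $J$.

For an open normal subgroup $R$ of $F$, let $\mathfrak a(R)$ be the kernel of $A\to k[F/R]$. It is the ideal generated by the $r-1$ with $r\in R$. For an ideal $J$ of $A$, or of a quotient of $A$, put $J^\sharp=IJ+JI$. The map
$$R\longrightarrow\mathfrak a(R)/\mathfrak a(R)^\sharp,\qquad r\mapsto r-1,\tag{1}$$
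is a homomorphism whose image spans the target. Since $k$ is the prime field, it is surjective.

**Lemma 1** (Röhl's lifting principle). *Let $G=F/R$ with $R\le D_m$, and let $2\le m\le N\le\infty$, where $I^\infty=0$. Let $\alpha:kG/I_G^N\to kH/I_H^N$ be an isomorphism. Then there are a presentation $H=F/S$ with $S\le D_m$ and a unipotent automorphism $\Gamma$ of $A$ such that*
$$\Gamma(\mathfrak a(R))+I^N=\mathfrak a(S)+I^N.\tag{2}$$
*In these presentations, the linear part of $\alpha$ is the identity of $F/D_2$.*

*Proof.* Choose $h_i\in H$ congruent to $\alpha(x_iR)$ modulo $I_H^2$. The $h_i$ form a minimal generating set of $H$. Let $S$ be the kernel of $x_i\mapsto h_i$.

Choose $\Gamma(x_i)\in x_i+I^2$ mapping to $\alpha(x_iR)$ in $kH/I_H^N$. This defines a unipotent automorphism inducing $\alpha$, and comparing kernels gives (2). It follows that $\mathfrak a(S)\subseteq I^m$, so $S\le D_m$. ∎

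Let $C\subseteq T$ be the span of the symmetrized products
$$\frac1{j!}\sum_{\sigma\in S_j}a_{\sigma(1)}\cdots a_{\sigma(j)}\qquad(2\le j\le p-1,\ a_i\in L).$$
For $p=2$ this means $C=0$. The subspace $C=\bigoplus C_n$ is graded. The Leibniz rule gives $[L,C]\subseteq C$, and the Poincaré–Birkhoff–Witt theorem gives $L\cap C=0$. We also have:

> $(*)$ For $1\le j\le p-1$, a product $a_1\cdots a_j$ of elements of $L$ is congruent modulo $C$ to a linear combination of iterated brackets, each involving all of $a_1,\dots,a_j$.

Indeed, the product differs from its symmetrization by a combination of products of length $j-1$, in which two factors have been replaced by their bracket. So $(*)$ follows by induction on $j$. In particular,
$$T_n=L_n\oplus C_n\qquad(1\le n<p).\tag{3}$$

## 3. Normal subgroups as Lie ideals

**Lemma 2.** *For $1\le n\le N\le n+p-1$, the map $\lambda$ induces a bijection*
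$$D_n/D_N\longrightarrow L_n\oplus\dots\oplus L_{N-1}\subseteq A/I^N .$$

*Proof.* We first prove two statements in $k\langle\langle a,b\rangle\rangle$.

(i) Modulo degrees $\ge p$, the series $\lambda(e(a)e(b))$ is a Lie polynomial.

(ii) Modulo degrees $\ge p+1$, the series $\lambda\big(e(a)^{-1}e(b)^{-1}e(a)e(b)\big)$ is a Lie polynomial. Every monomial of this series involves both $a$ and $b$.

Both series are defined over $\mathbb Z_{(p)}$. Over $\mathbb Q$ we have $\log e(t)\equiv t$ and $\lambda(1+t)\equiv\log(1+t)$ modulo $t^p$. So (i) holds over $\mathbb Q$ by the Baker–Campbell–Hausdorff formula.

For (ii), the logarithm of the group commutator is a Lie series in $\log e(a)$ and $\log e(b)$ without linear terms. Replacing these arguments by $a$ and $b$ changes only degrees $\ge p+1$. Replacing the outer logarithm by $\lambda$ changes only degrees $\ge2p$. The series vanishes when $a=0$ or $b=0$. So (ii) holds over $\mathbb Q$.

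The free Lie ring is an additive direct summand of the free associative ring. Hence a rational Lie polynomial with coefficients in $\mathbb Z_{(p)}$ is a Lie polynomial over $\mathbb Z_{(p)}$. Reduction modulo $p$ proves (i) and (ii).

Now put
$$V_n=L_n+\dots+L_{n+p-2}+I^{n+p-1},\qquad U_n=e(V_n).$$
These are decreasing sequences of closed sets, with the following properties.

- *$U_n$ is a group.* By (i) and the inequality $np\ge n+p-1$, it is closed under multiplication. A closed submonoid of the pro-$p$ group $1+I$ is a subgroup.
- *$[U_i,U_j]\le U_{i+j}$.* Let $a\in V_i$ and $b\in V_j$. A monomial of length $\ge p+1$ involving both lies in $I^{i+j+p-1}$. Changing $a$ modulo $I^{i+p-1}$, or $b$ modulo $I^{j+p-1}$, changes any monomial involving both by an element of the same ideal. Now apply (ii).
- *$U_i^p\le U_{ip}$.* In characteristic $p$ we have $e(a)^p=e(a^p)$. Changing $a\in I^i$ modulo $I^{i+p-1}$ changes $a^p$ only modulo $I^{ip+p-1}$.

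Since $x_i\in U_1$, we obtain $\gamma_i(F)^{p^j}\le U_{ip^j}$, and hence $D_n\le U_n$. So the map in the statement is well defined. It is injective because $D_N=F\cap(1+I^N)$. Its source and target have the same cardinality because $D_j/D_{j+1}\cong L_j$. ∎

For the rest of this section and the next, assume
$$2\le m\le N\le m+p-1.\tag{4}$$
Note that $pm\ge N$. Bars denote images in $\bar A=A/I^N$. Put
$$\mathfrak m=L_m\oplus\dots\oplus L_{N-1}\subseteq\bar A.$$
By a *Lie ideal* we mean a subspace $\mathfrak r\subseteq\mathfrak m$ with $[L,\mathfrak r]\subseteq\mathfrak r$. We write $\langle\mathfrak r\rangle$ for the associative ideal of $\bar A$ that it generates.

**Lemma 3.** *For every Lie ideal $\mathfrak r$,*
$$\langle\mathfrak r\rangle\cap\mathfrak m=\mathfrak r,\qquad \langle\mathfrak r\rangle^\sharp\cap\mathfrak m=[L,\mathfrak r],\qquad \langle\mathfrak r\rangle\cap\bar C\subseteq\langle\mathfrak r\rangle^\sharp .$$

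*Proof.* Moving the generators $X_i$ to the right of elements of $\mathfrak r$ gives
$$\langle\mathfrak r\rangle=\mathfrak r+\mathfrak r\bar I,\qquad \langle\mathfrak r\rangle^\sharp=[L,\mathfrak r]+\mathfrak r\bar I.$$
The space $\mathfrak r\bar I$ is spanned by the products $aX_{i_1}\cdots X_{i_j}$ with $a\in\mathfrak r$ and $1\le j\le N-1-m\le p-2$. By $(*)$,
$$\mathfrak r\bar I\subseteq[L,\mathfrak r]+\bar C.$$
Since $L$ and $C$ are graded, $\bar L\cap\bar C=0$. The two equalities follow.

Finally, suppose $a+v\in\bar C$ with $a\in\mathfrak r$ and $v\in\mathfrak r\bar I$. Then $a\in[L,\mathfrak r]+\bar C$, so $a\in[L,\mathfrak r]$. Thus $a+v\in\langle\mathfrak r\rangle^\sharp$. ∎

**Lemma 4.** *Let $R\le D_m$ be open and normal in $F$, and let $\mathfrak r$ be the image of $\lambda(R)$ in $\bar A$.*

1. *The set $\mathfrak r$ is a Lie ideal. It determines $RD_N$, and $\langle\mathfrak r\rangle=\overline{\mathfrak a(R)}$.*
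2. *If $r\in R$ and $r-1\in\mathfrak a(R)^\sharp+I^N$, then $r\in[R,F]D_N$.*

*Proof.* (1) By Lemma 2, $\mathfrak r$ lies in $\mathfrak m$ and determines $RD_N$. Since $(\bar I^m)^p=0$, the map $\lambda$ is the logarithm on $1+\bar I^m$. So $\mathfrak r$ is a subspace, by the Lazard correspondence.

Left and right multiplication by $X_i$ are commuting operators on $\bar I^m$. All monomials of degree $\ge p-1$ in them vanish. Hence the operator $u\mapsto x_iux_i^{-1}$ on $\bar I^m$ equals $e(\operatorname{ad}X_i)$. Applying $\lambda$, we see that $\operatorname{ad}X_i$ is a polynomial in this operator. As $R$ is normal, $\mathfrak r$ is stable under every $\operatorname{ad}X_i$, and therefore under $\operatorname{ad}L$.

The last assertion holds because $\lambda(r)$ is $r-1$ times a unit.

(2) Let $\mathfrak r_0$ be the Lie ideal attached to $[R,F]D_N$. The elements of $R$, and hence those of $\mathfrak r$, are central in $\bar A/\langle\mathfrak r_0\rangle$. Lemma 3 now gives
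$$\overline{\lambda(r)}\in\langle\mathfrak r\rangle^\sharp\cap\mathfrak m=[L,\mathfrak r]\subseteq\langle\mathfrak r_0\rangle\cap\mathfrak m=\mathfrak r_0 .$$
By Lemma 2, $r\in[R,F]D_N$. ∎

## 4. From algebra automorphisms to group automorphisms

**Proposition 5.** *Let $\Gamma$ be a unipotent automorphism of $A$. There is an automorphism $\theta$ of $F$, trivial on $F/F'$, with the following property. Suppose that (4) holds and that $R,S\le D_m$ are open normal subgroups of $F$ satisfying (2). Then:*

1. *$\theta(R)D_N=SD_N$.*
2. *If $r\in R$, $s\in S$ and $\Gamma(r)-s\in\mathfrak a(S)^\sharp+I^N$, then $\theta(r)s^{-1}\in[S,F]D_N$.*

*Proof.* **Step 1: factorizing $\Gamma$.** Take elements
$$\ell_i\in\bigoplus_{2\le n<p}L_n,\qquad c_i\in\bigoplus_{2\le n<p}C_n\qquad(1\le i\le d).$$
Let $\delta$ be the derivation of $A$ with $\delta(X_i)=c_i$. Let $\Psi$ be the unipotent automorphism with
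$$\Psi(X_i)=\sum_{j<p}\delta^j(X_i)/j!\,.$$
For $2\le n<p$, the degree-$n$ component of $\Psi(X_i+\ell_i)$ is the degree-$n$ component of $\ell_i+c_i$, plus an expression in the components of the $\ell_j$ and $c_j$ of degree less than $n$. By (3), we can therefore choose the components successively so that
$$\Psi(X_i+\ell_i)\equiv\Gamma(X_i)\pmod{I^p}.$$

By Lemma 2 applied to $D_1/D_p$, there are $y_i\in F$ with $\lambda(y_i)\equiv X_i+\ell_i$ modulo $I^p$. Then $y_i\in x_iD_2=x_iF'D_p$, so we may take $y_i\in x_iF'$. Define $\theta(x_i)=y_i$. This is an automorphism of $F$, trivial on $F/F'$, and we extend it to $A$.

The automorphisms $\Gamma$ and $\Psi\theta$ agree on each $X_i$ modulo $I^p$. Hence they agree on $I^m$ modulo $I^{m+p-1}$. Thus
$$\Gamma=\Psi\theta\quad\text{on }\bar I^m.\tag{5}$$

**Step 2: two properties of $\delta$.** First,
$$\delta(L)\subseteq C.\tag{6}$$
Indeed, the subspace $\{a\in L:\delta(a)\in C\}$ contains the $X_i$. It is closed under brackets and $p$-th powers, because $[L,C]\subseteq C$ and
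$$\delta[a,b]=[\delta a,b]+[a,\delta b],\qquad\delta(a^p)=(\operatorname{ad}a)^{p-1}(\delta a).$$

Second, expand $\Psi(w)$ for a word $w$ of length $n$ in the $X_i$. For $j<p$, the terms containing $\delta$ exactly $j$ times add up to $\delta^j(w)/j!$, by the Leibniz rule. The remaining terms lie in $I^{n+p}$. So $\Psi=e(\delta)$ on $\bar I^m$. As $\delta$ is nilpotent there, $\delta=\lambda(\Psi)$ is a polynomial in $\Psi$ on $\bar I^m$.

**Step 3: invariant ideals.** Let $\mathfrak t$ be a Lie ideal such that $\langle\mathfrak t\rangle$ is $\Psi$-invariant. We claim that
$$(\Psi-1)\langle\mathfrak t\rangle\subseteq\langle\mathfrak t\rangle^\sharp.\tag{7}$$
By Step 2, the derivation $\delta$ preserves $\langle\mathfrak t\rangle$. Hence it also preserves $\langle\mathfrak t\rangle^\sharp$. By (6) and Lemma 3,
$$\delta(\mathfrak t)\subseteq\langle\mathfrak t\rangle\cap\bar C\subseteq\langle\mathfrak t\rangle^\sharp.$$
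Since $\langle\mathfrak t\rangle=\mathfrak t+\langle\mathfrak t\rangle^\sharp$, we get $\delta\langle\mathfrak t\rangle\subseteq\langle\mathfrak t\rangle^\sharp$. Now (7) follows from $\Psi=e(\delta)$.

**Step 4: if $\mathfrak r,\mathfrak s$ are Lie ideals with $\Psi\langle\mathfrak r\rangle=\langle\mathfrak s\rangle$, then $\mathfrak r=\mathfrak s$.** The automorphism $\Psi$ does not depend on $N$, so we may use induction on $N$. The case $N=m$ is trivial.

For $N>m$, the inductive hypothesis in $A/I^{N-1}$ gives
$$\mathfrak r+L_{N-1}=\mathfrak s+L_{N-1}=:\mathfrak t.$$
In $\bar A$, the space $L_{N-1}$ is fixed by $\Psi$ and annihilated by $\bar I$ on both sides. Hence $\langle\mathfrak t\rangle$ is $\Psi$-invariant, and $\langle\mathfrak t\rangle^\sharp=\langle\mathfrak r\rangle^\sharp$. By (7),
$$\langle\mathfrak s\rangle=\Psi\langle\mathfrak r\rangle\subseteq\langle\mathfrak r\rangle.$$
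The dimensions agree, so equality holds. Lemma 3 gives $\mathfrak r=\mathfrak s$.

**Step 5: conclusion.** Let $\mathfrak r$ and $\mathfrak s$ be the Lie ideals attached to $\theta(R)$ and $S$. By (2) and (5), $\Psi\langle\mathfrak r\rangle=\langle\mathfrak s\rangle$. Step 4 gives $\mathfrak r=\mathfrak s$. This proves assertion 1 and shows that $\langle\mathfrak s\rangle$ is $\Psi$-invariant.

For assertion 2, choose $s_1\in S$ with $\theta(r)\in s_1D_N$. By (5) and (7), in $\bar A$ we have
$$s\equiv\Gamma(r)=\Psi(s_1)\equiv s_1\pmod{\langle\mathfrak s\rangle^\sharp}.$$
Lemma 4(2) gives $s_1s^{-1}\in[S,F]D_N$, as required. ∎

**Proof of Theorem B(1).** Decreasing $m$ if necessary, we may assume $m\le N$. Apply Lemma 1 and then Proposition 5(1). The automorphism $\theta$ induces an isomorphism
$$G/D_N(G)=F/RD_N\longrightarrow F/SD_N=H/D_N(H).$$
It is the identity on $F/D_2$, so it has the required linear part. ∎

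## 5. Removing the bound on the exponent

**Lemma 6.** *For $N\ge2$ we have $F'\cap D_N=K_N(F)$.*

*Proof.* The inclusion $\supseteq$ is clear. Let $q$ be the least power of $p$ with $q\ge N$, so that $D_N=K_N(F)F^q$.

The Hall–Petrescu formula [Hup, III.9.4] gives
$$x^qy^q=(xy)^q\prod_{i=2}^qc_i^{\binom qi},\qquad c_i\in\gamma_i(F).$$
Since $q$ divides $i\binom qi$, every factor of the last product lies in $K_N(F)$. So $x\mapsto x^qK_N(F)$ is a homomorphism, and each $g\in D_N$ is congruent modulo $K_N(F)$ to some $x^q$.

If also $g\in F'$, then $x\in F'$, because $F/F'$ is torsion-free. Hence $x^q\in K_N(F)$. ∎

Put $\Lambda=F/F'\cong\mathbb Z_p^d$, written multiplicatively. Let $\mathfrak n$ be the maximal ideal of $k[[\Lambda]]$. For an open subgroup $Q\le\Lambda$, let $\mathfrak b(Q)$ be the kernel of $k[[\Lambda]]\to k[\Lambda/Q]$.

Choose a basis $y_1,\dots,y_d$ of $\Lambda$ and powers $q_j$ of $p$ such that the $y_j^{q_j}$ form a basis of $Q$. With $Y_j=y_j-1$, we have
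$$k[[\Lambda]]=k[[Y_1,\dots,Y_d]],\qquad \mathfrak b(Q)=(Y_1^{q_1},\dots,Y_d^{q_d}).$$
Hence $y\mapsto y-1$ induces an isomorphism
$$Q/Q^p\cong\mathfrak b(Q)/\mathfrak n\mathfrak b(Q).\tag{8}$$

**Lemma 7.** *Let $P,Q\le\Lambda$ be open. Let $\Gamma$ be an automorphism of $k[[\Lambda]]$ that is trivial on $\mathfrak n/\mathfrak n^2$ and maps $\mathfrak b(P)$ onto $\mathfrak b(Q)$. Then there is an automorphism $\eta$ of $\Lambda$, trivial on $\Lambda/\Lambda^p$, such that $\eta(P)\le Q$ and*
$$\Gamma(r)\equiv\eta(r)\pmod{\mathfrak n\mathfrak b(Q)}\qquad\text{for all }r\in P.$$

*Proof.* Choose a basis $z_1,\dots,z_d$ of $\Lambda$ and powers $n_i$ of $p$ such that the $z_i^{n_i}$ form a basis of $P$. Fix $i$, and write $z=z_i$ and $n=n_i$. Expand
$$\Gamma(z)=1+\sum_\mu a_\mu\mu,\qquad a_\mu\in\{0,\dots,p-1\},$$
over the nonconstant monomials $\mu$ in the $Y_j$. Then $\Gamma(z^n)-1=\sum a_\mu\mu^n$ lies in the monomial ideal $\mathfrak b(Q)$. So $\mu^n\in\mathfrak b(Q)$ whenever $a_\mu\ne0$.

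Call $\mu$ *special* if $\mu=Y_j^{p^s}$ for some $j$ and some $s\ge0$. In that case $1+\mu=y_j^{p^s}\in\Lambda$. If $\mu$ is not special and $a_\mu\ne0$, then $\mu^n$ is not one of the generators $Y_j^{q_j}$, so $\mu^n\in\mathfrak n\mathfrak b(Q)$. Define
$$\eta(z)=\prod_{\mu\text{ special}}(1+\mu)^{a_\mu},$$
a convergent product in $\Lambda$.

We have $\eta(z)\equiv\Gamma(z)\equiv z$ modulo $\mathfrak n^2$. So these assignments, for all $i$, define an automorphism $\eta$ that is trivial on $\Lambda/\Lambda^p$. Moreover,
$$\eta(z^n)=\prod_{\mu\text{ special}}(1+\mu^n)^{a_\mu}\equiv1+\sum_{\mu\text{ special}}a_\mu\mu^n\equiv\Gamma(z^n)\pmod{\mathfrak n\mathfrak b(Q)}.$$
In particular $\eta(z^n)\in\Lambda\cap(1+\mathfrak b(Q))=Q$.

The maps $r\mapsto\Gamma(r)-1$ and $r\mapsto\eta(r)-1$ are thus homomorphisms $P\to\mathfrak b(Q)/\mathfrak n\mathfrak b(Q)$. They agree on a basis, so they are equal. ∎

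**Proof of Theorem B(2).** Again assume $m\le N$. Lemma 1, applied to the full algebras, gives $H=F/S$ with $S\le D_m$ and a unipotent $\Gamma$ with $\Gamma(\mathfrak a(R))=\mathfrak a(S)$.

Write $\tilde g$ for the image of $g\in F$ in $\Lambda$. Let $P$ and $Q$ be the images of $R$ and $S$. Since $k[[\Lambda]]$ is the largest commutative quotient of $A$, the automorphism $\Gamma$ acts on it and carries $\mathfrak b(P)$ onto $\mathfrak b(Q)$.

Take $\eta$ from Lemma 7 and lift it to an automorphism of $F$, necessarily trivial on $F/D_2$. Replace $R$ by $\eta(R)$ and $\Gamma$ by $\Gamma\eta^{-1}$. This changes neither the isomorphism type of $G$ nor the linear part. We now have
$$\tilde r\in Q\quad\text{and}\quad\Gamma(\tilde r)\equiv\tilde r\pmod{\mathfrak n\mathfrak b(Q)}\qquad(r\in R).\tag{9}$$

Let $\theta$ be given by Proposition 5 for this $\Gamma$, and let $r\in R$. Since (1) is surjective, there is $s\in S$ with $\Gamma(r)-s\in\mathfrak a(S)^\sharp$. Proposition 5(2) gives
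$$\theta(r)s^{-1}=cv,\qquad c\in[S,F],\quad v\in D_N.$$

On the other hand, (9) gives $\tilde r\equiv\tilde s$ modulo $\mathfrak n\mathfrak b(Q)$. By (8), $\tilde r\tilde s^{-1}=\tilde t^{\,p}$ for some $t\in S$. Since $\theta$ is trivial on $\Lambda$ and $c\in F'$, we obtain $\tilde v=\tilde t^{\,p}$.

Also $t^p\in D_{pm}\le D_N$. Lemma 6 therefore gives
$$t^{-p}v\in F'\cap D_N=K_N(F).$$
As $c,t,s\in S$, it follows that $\theta(r)\in SK_N(F)$.

Thus $\theta$ induces an epimorphism $G/K_N(G)\to H/K_N(H)$ with the required linear part. Since $S\le D_m$, the same argument gives an epimorphism in the opposite direction. The groups are finite, so both maps are isomorphisms. ∎

**Proof of Theorem A.** A minimal presentation $G=F/R$ has $R\le\Phi(F)=D_2$. Theorem B(2) with $m=2$ and $N=p+1$ gives the first assertion.

Suppose $K_{p+1}(G)=1$. Then $G\cong H/K_{p+1}(H)$ and $|G|=|H|$, so $G\cong H$. Taking $H=G$, every automorphism $\alpha$ of $kG$ has the same linear part as some $\beta\in\operatorname{Aut}(G)$. Then $\beta^{-1}\alpha$ is the identity on $I_G/I_G^2$. ∎

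## 6. Sharpness

We translate some generators by associative polynomials of degree $p$, and show that no Lie polynomials can have the same effect on the relations. Translation by an element of degree $p$ also underlies the examples of non-isomorphic Lie algebras with isomorphic enveloping algebras in [RU].

Fix $m\ge2$ and put $N=m+p$. Let $F_0$ be the free pro-$p$ group on $x_1,\dots,x_{2p}$. In this section $T$ and $L$ refer to the letters $X_1,\dots,X_{2p}$. Put $\partial=(\operatorname{ad}X_1)^{m-2}$.

We use the fact that the centralizer of $X_i$ in $T$ is $k[X_i]$. To see this, let $a\notin k[X_i]$. Among the words of $a$ that are not powers of $X_i$, choose a word $w$ with the longest initial run of $X_i$. Then $X_iw$ occurs in $X_ia$ but not in $aX_i$.

Let $M\subseteq T_p$ be the span of the words of length $p$ with distinct letters. Let $\Omega$ be the set of words of length $p+1$ with distinct letters. For $v=a_0a_1\cdots a_p\in\Omega$, put
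$$v_i=a_{i+1}\cdots a_p\,a_0\cdots a_{i-1}\in M .$$
We have $v_ia_i=a_{i+1}v_{i+1}$, with indices modulo $p+1$. Hence
$$\sum_{i=0}^p[a_i,v_i]=0.\tag{10}$$

**Lemma 8.** *There is no linear map $f:M\to L_p$ that is the identity on $M\cap L_p$ and satisfies*
$$\partial\sum_{i=0}^p[a_i,f(v_i)]=0\qquad\text{for all }v\in\Omega.$$

*Proof.* Suppose $f$ exists. For each word $w$, replace $f(w)$ by its component of the same multidegree as $w$. Both conditions are preserved, since $L_p$ and $M\cap L_p$ are multigraded.

Now $\sum_i[a_i,f(v_i)]$ is multilinear in the letters of $v$. The operator $\operatorname{ad}X_1$ is injective in every multidegree involving another letter. Therefore
$$\sum_{i=0}^p[a_i,f(v_i)]=0.$$
Let $\kappa(w)$ be the coefficient of $w$ in $f(w)$. In this sum, the word $v$ can occur only in $a_0f(v_0)$ and $-f(v_p)a_p$. Hence
$$\kappa(a_0\cdots a_{p-1})=\kappa(a_1\cdots a_p).$$

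Let $w$ be any ordering of $X_1,\dots,X_p$. Apply the last identity successively to the subwords of length $p+1$ of $wX_{p+1}\cdots X_{2p}$. This gives
$$\kappa(w)=\kappa(X_{p+1}\cdots X_{2p}).$$
So on the $p!$-dimensional span of these words $w$, all diagonal entries of $f$ are equal. Its trace there is $0$ in $k$.

But on this space $f$ is a projection onto the multilinear Lie polynomials in $X_1,\dots,X_p$. These form a space of dimension $(p-1)!$. So the trace is $(p-1)!\ne0$, a contradiction. ∎

**Proof of Theorem C.** Let $u_1,\dots,u_s$ be a basis of a complement to $M\cap L_p$ in $M$. For $w\in M$ write
$$w=\ell(w)+\sum_j\mu_j(w)u_j,\qquad \ell(w)\in M\cap L_p,\quad\mu_j(w)\in k.$$
For $v\in\Omega$ put
$$b_{vj}=\sum_i\mu_j(v_i)a_i\in L_1,\qquad c_v=\sum_i[a_i,\ell(v_i)]\in L_{p+1}.$$
Consider the system
$$\partial\Big(\sum_j[b_{vj},z_j]+c_v\Big)=0\qquad(v\in\Omega).\tag{11}$$
By (10), it has the solution $z_j=u_j$. It has no solution with all $z_j\in L_p$, since then $f(w)=\ell(w)+\sum_j\mu_j(w)z_j$ would contradict Lemma 8.

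*The groups.* Let $F$ be the free pro-$p$ group on $x_1,\dots,x_{2p},t_1,\dots,t_s$. Choose $\beta_{vj}\in F_0$ with degree-one term $b_{vj}$. Choose $\sigma_v\in D_{N-1}(F_0)$ with degree-$(N-1)$ term $\partial c_v$. Put
$$\rho_v=\Big[x_1,\Big[x_1,\dots\Big[x_1,\ \prod_j[\beta_{vj},t_j]\Big]\dots\Big]\Big],$$
with $m-2$ outer commutations by $x_1$. For $\varepsilon\in\{0,1\}$, let $R_\varepsilon$ be the normal subgroup of $F$ generated by

- $D_N(F)$;
- all left-normed commutators $[t_j,g_1,\dots,g_m]$ with $g_1,\dots,g_m\in F$;
- all $\rho_v\sigma_v^{\varepsilon}$ with $v\in\Omega$.

Then $D_N(F)\le R_\varepsilon\le D_m(F)$. Put $G_\varepsilon=F/R_\varepsilon$.

*The truncated algebras are isomorphic.* Put $Z_j=\lambda(t_j)$. Let $\Gamma$ be the automorphism of $k[[F]]$ that fixes each $X_i$ and sends $Z_j$ to $Z_j+u_j$.

Since $u_j\in I^p$, the automorphism $\Gamma$ is the identity on $I^{m+1}/I^N$. So modulo $I^N$ it fixes each $[t_j,g_1,\dots,g_m]$ and each $\sigma_v$.

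The degree-$m$ term of $\rho_v-1$ is $\partial\sum_j[b_{vj},Z_j]$. Hence
$$\Gamma(\rho_v\sigma_v)\equiv\rho_v+\partial\Big(\sum_j[b_{vj},u_j]+c_v\Big)=\rho_v\pmod{I^N}.$$
Thus $\Gamma$ carries $\mathfrak a(R_1)+I^N$ onto $\mathfrak a(R_0)+I^N$. It induces an isomorphism $kG_1/I_{G_1}^N\cong kG_0/I_{G_0}^N$.

*The groups are not isomorphic.* Let $W=F_0/D_N(F_0)$. Sending each $t_j$ to $1$ gives an epimorphism $G_0\to W$. We show that there is no epimorphism $\psi:G_1\to W$.

Suppose $\psi$ exists, and let $\tau_j\in F_0$ represent $\psi(t_j)$. Since $\psi$ is surjective,
$$[\tau_j,g_1,\dots,g_m]\in D_N(F_0)\qquad\text{for all }g_1,\dots,g_m\in F_0.$$
This forces $\tau_j\in D_p(F_0)$. Otherwise $\tau_j-1$ has a nonzero leading term $a$ of degree $n<p$. No nonzero homogeneous element of positive degree commutes with both $X_1$ and $X_2$. So we can successively choose letters with $[a,X_{i_1},\dots,X_{i_m}]\ne0$. This bracket has degree $n+m<N$, contradicting the last display.

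In particular $\psi(t_j)\in\Phi(W)$, so the $\psi(x_i)$ generate $W$. Since $W$ is finite and relatively free, $x_i\mapsto\psi(x_i)$ defines an automorphism of $W$. Composing $\psi$ with its inverse, we may assume that $\psi(x_i)=x_i$ for all $i$. We still have $\tau_j\in D_p(F_0)$.

Let $z_j\in L_p$ be the degree-$p$ term of $\tau_j-1$. Substituting $\tau_j$ for $t_j$ in $\rho_v\sigma_v$ gives an element of $D_{N-1}(F_0)$ whose degree-$(N-1)$ term is the left side of (11). This element is trivial in $W$. So the $z_j$ solve (11) in $L_p$, which is impossible. Hence $G_0\not\cong G_1$. ∎
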